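# The two-point converse for systematic linear codes by a single dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roozbehani and Polyanskiy proved a trade-off between the bit error rates of a systematic linear code at two erasure probabilities. Their proof chains together inequalities for the rank and the "hrank" of a two-parameter family of random submatrices. We derive the full theorem, with the same constants, from the fact that $t$ vectors cannot span more than $t$ independent vectors, applied to one well-chosen basis. The argument also extends to non-linear systematic codes.

## 1. The theorem and what is new

Let $S$ be uniform on $\mathbb F_2^k$. Encode it as $X=SG$, where $G=[I\mid A]$ is a $k\times n$ matrix, and put $\rho=n/k$. The channel erases each coordinate of $X$ independently with probability $\epsilon$. Let

$$\beta(\epsilon)=\frac1k\sum_{i=1}^k \mathbf P[\hat S_i\ne S_i]$$

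be the bit error rate of the optimal (bitwise MAP) decoder. The following is Theorem 1 of [1], which its authors call their main result.

**Theorem 1 (Roozbehani–Polyanskiy).** Let $\epsilon_1\in[0,1)$ and $\epsilon_2\in[0,1]$. Suppose that $\beta(\epsilon_1)\le\delta_1$, and put $\gamma=\epsilon_1-2\delta_1$.

(i) If $\epsilon_2<\epsilon_1$, then

$$\beta(\epsilon_2)\ge\frac12\left(\epsilon_2-\frac{1-\epsilon_2}{1-\epsilon_1}\Big[\frac{\epsilon_2}{\epsilon_1}\gamma+(\rho-1)(1-\epsilon_1)-\gamma\Big]\right).$$

(ii) If $\epsilon_2>\epsilon_1$, then

$$\beta(\epsilon_2)\ge\frac{\epsilon_2}{2}-\frac{\epsilon_2}{\epsilon_2-\epsilon_1}\cdot\frac1{1-\epsilon_1}\left(\delta_1-\frac{1-\rho(1-\epsilon_1)}2\right).$$

In particular, for fixed $\epsilon_1<\epsilon_2$, a sequence of codes with $\beta(\epsilon_1)=\frac12(1-\rho(1-\epsilon_1))+o(1)$ has $\beta(\epsilon_2)=\epsilon_2/2-o(1)$.

The statement in [1] also assumes $\delta_1\le\epsilon_1/2$, which we will not need.

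**The known proof.** The only earlier proof I know is that of [1, Section II-B], which appeared before in [2]. It works with random submatrices $\tilde A(p,q)$ of $A$, in which rows are kept with probability $p$ and columns with probability $q$. It also introduces the *hrank* of a matrix, the number of rows that are not spanned by the other rows. It then proves three propositions:

1. The bit error rate is expressed through the expected hrank of $\tilde A(\epsilon,1-\epsilon)$ [1, Prop. 4].
2. Subsampling rows lowers the expected rank by an amount controlled by the hrank [1, Prop. 5].
3. Subsampling columns lowers the expected rank at most proportionally [1, Prop. 6].

As the channel improves, $\tilde A(\epsilon,1-\epsilon)$ loses rows but gains columns. The two matrices to be compared are therefore not nested. The proof passes from one to the other through a hybrid, $\tilde A(\epsilon_2,1-\epsilon_1)$, which belongs to neither channel.

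**What is new.** We work with the columns of $G$, so that the two receivers' observations are nested. We choose a basis of the stronger receiver's columns that *contains all of its received data positions*. We then count the members of this basis that the weaker receiver can reconstruct. The expectation of this one count, inequality (2) below, is the theorem.

The proof needs no hrank, no random submatrices and no hybrid experiment. The row-subsampling inequality, which is the longest step in [1], is not needed either.

Two ingredients are borrowed. Coupling two erasure channels by degradation is standard. Thinning a basis at random is the idea behind [1, Prop. 6], where the basis is arbitrary. Our choice of basis is what lets a single count give the whole bound.

Section 2 is the complete proof. Section 3 gives a by-product and is not used for Theorem 1.

## 2. Proof of Theorem 1

Let $g_1,\dots,g_n$ be the columns of $G$. For $i\in[k]=\{1,\dots,k\}$, the column $g_i$ is the $i$-th unit vector. For $T\subseteq[n]$, put

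$$V_T=\operatorname{span}\{g_j:j\in T\},\qquad D(T)=\{i\in[k]:g_i\in V_T\}.$$

A receiver who sees $X_T$ knows $S_i$ for every $i\in D(T)$. Every other data bit $S_i$ remains uniform. Indeed, some vector $s$ orthogonal to $V_T$ has $s_i=1$, and adding $s$ to $S$ flips $S_i$ without changing $X_T$. So if $T$ is the unerased set at erasure probability $\epsilon$, then

$$\mathbf E|D(T)|=k\,(1-2\beta(\epsilon)),\qquad \mathbf E|D(T)\setminus T|=k\,(\epsilon-2\beta(\epsilon)).\tag{1}$$

The second identity follows from the first because $D(T)\cap T=[k]\cap T$.

**The count.** Fix $0\le a<b\le1$. Take independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, and set

$$R=\{j:U_j>a\}\ \supseteq\ T=\{j:U_j>b\}.$$

These are the unerased sets at erasure probabilities $a$ and $b$. Extend $R\cap[k]$ to a set $B\subseteq R$ that indexes a basis of $V_R$, by a rule depending only on $R$. Since $V_R$ contains $|D(R)|$ distinct unit vectors, $|B|\ge|D(R)|$.

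The sets $B\cap T$ and $(D(T)\setminus T)\cap R$ are disjoint. Both lie in $B$, so their columns together are linearly independent. All these columns lie in $V_T$. Hence

$$\boxed{\ |B\cap T|+|(D(T)\setminus T)\cap R|\le|T|.\ }\tag{2}$$

Given $R$, each element of $B$ lies in $T$ with probability $\frac{1-b}{1-a}$. Given $T$, each element of $D(T)\setminus T$ lies in $R$ with probability $\frac{b-a}{b}$. Take expectations in (2), use $|B|\ge|D(R)|$ and (1), and divide by $k$:

$$\frac{1-b}{1-a}\,\big(1-2\beta(a)\big)+\frac{b-a}{b}\,\big(b-2\beta(b)\big)\le\rho\,(1-b).\tag{3}$$

The two parts of the theorem are (3) solved for $\beta(a)$ and for $\beta(b)$.

**Part (i).** Take $(a,b)=(\epsilon_2,\epsilon_1)$, so that $b-2\beta(b)\ge\gamma$. Multiply (3) by $\frac{1-a}{1-b}$ and subtract $1-a$ from both sides. This gives

$$a-2\beta(a)\le\frac{1-a}{1-b}\Big[(\rho-1)(1-b)-\Big(1-\frac ab\Big)\gamma\Big],$$

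which is (i).

**Part (ii).** Take $(a,b)=(\epsilon_1,\epsilon_2)$, so that $\beta(a)\le\delta_1$. Then (3) gives

$$\beta(b)\ge\frac b2-\frac b{b-a}\cdot\frac{1-b}{1-a}\left(\delta_1-\frac{1-\rho(1-a)}2\right).$$

The expression in large parentheses is nonnegative, because $k(1-2\delta_1)\le\mathbf E|B|\le n(1-a)$. We may therefore replace the factor $1-b$ by $1$, which gives (ii). The asymptotic statement follows from (ii) and the bound $\beta(b)\le b/2$ implied by (1). $\blacksquare$

## 3. A by-product: non-linear systematic codes

The count survives when dimension is replaced by entropy. Let $X=(S,f(S))$ for an arbitrary map $f:\{0,1\}^k\to\{0,1\}^{n-k}$, and let $Y(\epsilon)$ be the channel output. With entropies in bits, define

$$\phi(\epsilon)=\frac1k\sum_{i=1}^kH\big(S_i\mid Y(\epsilon)\big).$$

Thus $1-\phi$ is the "soft information" of [1, Section VI] under optimal decoding. For linear codes $\phi=2\beta$, so the next statement generalizes (3). In [1, Section III], non-linear systematic codes are treated separately, by a different bound derived from the area theorem.

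**Theorem 2.** For every systematic code and all $0\le a<b\le1$,

$$\frac{1-b}{1-a}\,\big(1-\phi(a)\big)+\frac{b-a}{b}\,\big(b-\phi(b)\big)\le\rho\,(1-b).$$

*Proof.* First fix sets $T\subseteq R\subseteq[n]$. In place of the basis $B$, use the weights

$$w_j=H\big(X_j\mid X_{R\cap[j-1]}\big),\qquad j\in R,$$

as in the chain-rule proof of Shearer's inequality (see [3]). Write $w(J)=\sum_{j\in J}w_j$. The chain rule gives $w(R)=H(X_R)$. Since conditioning reduces entropy, it also gives $w(J)\le H(X_J)$ for every $J\subseteq R$. The data bits are independent and come first, so $w_i=1$ for $i\in R\cap[k]$.

Let $M=(R\setminus T)\cap[k]$. Then

$$w(T)+|M|\le H(X_{T\cup M})\le|T|+\sum_{i\in M}H(S_i\mid X_T).$$

This rearranges to the analogue of (2):

$$w(T)+\sum_{i\in M}\big(1-H(S_i\mid X_T)\big)\le|T|.\tag{4}$$

Now average (4) over the random pair $(R,T)$ of Section 2. The right side has mean $n(1-b)$.

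Given $R$, the first term on the left has mean $\frac{1-b}{1-a}H(X_R)$. Moreover,

$$H(X_R)=k-H(S\mid X_R)\ge k-\sum_{i=1}^kH(S_i\mid X_R),$$

and the last expression has mean $k(1-\phi(a))$.

Given $T$, the second term has mean

$$\frac{b-a}b\sum_{i\in[k]\setminus T}\big(1-H(S_i\mid X_T)\big).$$

This sum has mean $k(b-\phi(b))$, because $H(S_i\mid X_T)=0$ for $i\in T\cap[k]$. Dividing by $k$ completes the proof. $\blacksquare$
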